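\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\im}{im}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\fM}{\mathfrak{M}}

\title{A short proof of Bei's $L^2$-Poincar\'e duality\\
for incomplete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be an oriented Riemannian manifold on which the minimal exterior
derivative has closed range. Bei constructed a Hilbert complex, lying between the
minimal and the maximal de Rham complex, whose cohomology is
$\ker(d_{max,i})/\im(d_{min,i-1})$ and satisfies Poincar\'e duality. We give a short
proof of this theorem. We observe that Bei's differential is $d_{max}$ subject to the
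condition $d_{max}\omega\in\overline{\im(d_{min})}$, which is known from Picard's work
on the curl operator. Its graph is therefore an intersection of two closed subspaces,
and the complex exists even without the closed range hypothesis. Short proofs of Bei's
results on the dual complex, the Fredholm property and the Euler characteristic follow.
\end{abstract}

\noindent\textbf{Keywords}: Hilbert complexes, $L^2$-cohomology, Poincar\'e duality,
ideal boundary conditions.

\medskip
\noindent\textbf{Mathematics subject classification}: 58J10, 58A12, 47A05.

\section*{Introduction}

On a closed oriented manifold $M$ of dimension $m$, the formula
\begin{equation}
\label{pairing}
([\omega],[\eta])\longmapsto\int_M\omega\wedge\eta
\end{equation}
puts the de Rham cohomology groups of degrees $i$ and $m-i$ in duality. The same is
true for the reduced $L^2$-cohomology of a complete oriented Riemannian manifold. For an
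incomplete metric one must first choose a closed extension of the exterior derivative on
compactly supported forms. The extreme choices are the graph closure $d_{min}$ and the
distributional derivative $d_{max}$. Duality exchanges them, so in general neither of
their cohomologies is dual to itself.

One therefore looks for a complex between the two. This problem goes back to Cheeger
\cite{C} and is studied, for instance, in \cite{ALMP}, \cite{BeiA} and \cite{BL}. In
\cite{Bei}, Bei gave a solution which assumes only that $d_{min}$ has closed range. Our
purpose is to give a simpler proof of his theorem. We define $d_{\fM,i}$ to be the
restriction of $d_{max,i}$ to
\begin{equation}
\label{domain}
\Dom(d_{\fM,i}):=\bigl\{\omega\in\Dom(d_{max,i}):\
d_{max,i}\,\omega\in\overline{\im(d_{min,i})}\bigr\}.
\end{equation}

\begin{teo}
\label{main}
Let $(M,g)$ be an oriented, possibly incomplete, Riemannian manifold of dimension $m$,
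and put
\[
\overline{H}^i_{2,\fM}(M,g):=\ker(d_{max,i})/\overline{\im(d_{min,i-1})},
\qquad i=0,\dots,m.
\]
\begin{enumerate}
\item The spaces $\overline{H}^i_{2,\fM}(M,g)$ and $\overline{H}^{m-i}_{2,\fM}(M,g)$
are isomorphic, and \eqref{pairing} defines a nondegenerate pairing between them.
\item $(L^2\Omega^i(M,g),d_{\fM,i})$ is a Hilbert complex with
$d_{min,i}\subseteq d_{\fM,i}\subseteq d_{max,i}$. Its reduced cohomology is
$\overline{H}^i_{2,\fM}(M,g)$.
\item If every $d_{min,i}$ has closed range, then so does every $d_{\fM,i}$, and the
cohomology of this complex is
\[
H^i_{2,\fM}(M,g)=\ker(d_{max,i})/\im(d_{min,i-1}).
\]
In this case $H^i_{2,\fM}(M,g)\cong H^{m-i}_{2,\fM}(M,g)$, and \eqref{pairing} defines
a nondegenerate pairing between these groups.
\end{enumerate}
\end{teo}

This contains the main result of \cite{Bei}, Theorem 0.1 there, in which the complex
is constructed only under the hypothesis of part 3. Under that hypothesis our complex
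is the same as Bei's (Remark \ref{same}). We also reprove the three companion results,
Theorems 0.2--0.4 of \cite{Bei}. For the first one, define $\delta_{\fM,i}$ as in
\eqref{domain}, with the codifferential $\delta$ in place of $d$.

\begin{teo}
\label{dual}
If every $d_{min,i}$ has closed range, then
\[
d_{\fM,i}^*=\delta_{\fM,i}=\pm *d_{\fM,m-i-1}*
\]
for all $i$, where $*$ is the Hodge star.
\end{teo}

\begin{teo}
\label{fredholm}
Suppose that every $d_{min,i}$ has closed range and that
$(L^2\Omega^i(M,g),d_{\fM,i})$ is Fredholm. Then all Hilbert complexes between
$d_{min}$ and $d_{max}$ are Fredholm, and all the quotients
$\Dom(d_{max,i})/\Dom(d_{min,i})$ have finite dimension.
\end{teo}

\begin{teo}
\label{euler}
In the situation of Theorem \ref{fredholm}, let $\chi_{max}$ and $\chi_{min}$ be the
Euler characteristics of the maximal and of the minimal complex. Then
\[
\sum_{i=0}^m(-1)^i\dim\frac{\Dom(d_{max,i})}{\Dom(d_{min,i})}
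=\chi_{max}-\chi_{min}=
\begin{cases}
0& m\text{ even},\\
2\chi_{max}& m\text{ odd}.
\end{cases}
\]
\end{teo}

Let us compare the two approaches. In \cite{Bei} the domains of $d_{min}$ and $d_{max}$
are each split, in the graph scalar product, into the kernel and its orthogonal
complement. The first complement is projected into the second, this projection is shown
to be injective with closed range, and its range is added to $\ker(d_{max})$ to form the
new domain. Duality is obtained from the theory of complementary complexes of
\cite{BeiA}, and the pairing is treated separately. To find the adjoint, the projections
have to be followed through the dual complex and the Hodge star.

With \eqref{domain} these steps are not needed. The operator $d_{\fM,i}$ is closed
because its graph is an intersection of two closed subspaces, and its adjoint is read off
from the definition of an adjoint. The isomorphism and the pairing both come from the one
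identity \eqref{key} below. For Theorems \ref{fredholm} and \ref{euler}, a short exact
sequence of vector spaces replaces the Fredholm operators on quotient Banach spaces
used in \cite{Bei}.

The boundary condition \eqref{domain} is not ours. It comes from Picard's self-adjoint
realization of curl \cite{P}. Picard and Trostorff \cite{PT} consider it for general
operators, as an abstract periodic boundary condition, and study its behaviour under
adjoints. In the closed range case it is also the analogue of von Neumann's extension of
a strictly positive operator $S$ to $\Dom(S)+\ker(S^*)$; see \cite{vN} and the survey
\cite{AGMST}. We thus claim no novelty for Definition \ref{defP} or Proposition
\ref{adjoint}. Applying the Hodge star to harmonic representatives is the classical route
to duality, and \cite{Bei} follows it as well. Our contribution is to recognize Bei's
complex as an instance of Picard's condition and to derive the theorems from this
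description. No result of the papers just cited is used in the proofs.

The first section deals with abstract Hilbert complexes; only Theorem \ref{complex}
there is needed for Theorem \ref{main}. The second section proves the four theorems
above. The third gives two examples, one of which shows that Theorem \ref{dual} does
require the closed range hypothesis.

\section{Pairs of Hilbert complexes}

We write $\Dom(T)$ for the domain of an operator $T$, and $S\subseteq T$ if $T$ extends
$S$. We use the elementary facts that a closed, densely defined operator $T$ between
Hilbert spaces has closed kernel and satisfies
\[
T^{**}=T,\qquad \im(T)^\perp=\ker(T^*),\qquad \ker(T)^\perp=\overline{\im(T^*)}.
\]
The terminology below is that of \cite{BL}.

\begin{defi}
A Hilbert complex $(H_j,D_j)$ consists of Hilbert spaces $H_j$, equal to zero unless
$0\le j\le n$, and of closed, densely defined operators $D_j:H_j\to H_{j+1}$ with
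$\im(D_{j-1})\subseteq\ker(D_j)$. Its cohomology is $\ker(D_j)/\im(D_{j-1})$ and its
reduced cohomology is $\ker(D_j)/\overline{\im(D_{j-1})}$. It is Fredholm if the
numbers $b_j(D):=\dim(\ker(D_j)/\im(D_{j-1}))$ are finite, and then
$\chi(D):=\sum_j(-1)^jb_j(D)$.
\end{defi}

\begin{defi}
\label{defP}
For closed, densely defined operators $D\subseteq L$, we denote by $P(D,L)$ the
restriction of $L$ to $\{u\in\Dom(L):\ Lu\in\overline{\im(D)}\}$.
\end{defi}

\begin{teo}
\label{complex}
Let $(H_j,D_j)$ and $(H_j,L_j)$ be Hilbert complexes with $D_j\subseteq L_j$. Then the
operators $P_j:=P(D_j,L_j)$ form a Hilbert complex, and
\begin{equation}
\label{kerim}
D_j\subseteq P_j\subseteq L_j,\qquad \ker(P_j)=\ker(L_j),\qquad
\im(D_j)\subseteq\im(P_j)\subseteq\overline{\im(D_j)}.
\end{equation}
\end{teo}

\begin{proof}
The condition $L_ju\in\overline{\im(D_j)}$ holds for $u\in\Dom(D_j)$ and for
$u\in\ker(L_j)$. This gives \eqref{kerim}, and in particular $P_j$ is densely defined.
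The graph of $P_j$ is the intersection of the graph of $L_j$ with
$H_j\times\overline{\im(D_j)}$, so it is closed. Finally,
$\im(P_{j-1})\subseteq\im(L_{j-1})\subseteq\ker(L_j)=\ker(P_j)$.
\end{proof}

The rest of the section prepares for Theorems \ref{dual}--\ref{euler}. We begin with
the adjoint.

\begin{prop}
\label{adjoint}
Let $D\subseteq L$ be closed and densely defined, with $\im(D)$ closed, and let
$P=P(D,L)$. Then
\begin{equation}
\label{sum}
\Dom(P)=\Dom(D)+\ker(L)\qquad\text{and}\qquad P^*=P(L^*,D^*).
\end{equation}
\end{prop}

\begin{proof}
A vector $u\in\Dom(L)$ lies in $\Dom(P)$ exactly when $Lu=Du'$ for some
$u'\in\Dom(D)$, that is, when $u-u'\in\ker(L)$ for some $u'\in\Dom(D)$. This is the
first equality.

Consequently, given $v$ and $w$, the identity $\langle Pu,v\rangle=\langle u,w\rangle$
holds for all $u\in\Dom(P)$ if and only if it holds on $\Dom(D)$ and on $\ker(L)$. On
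$\Dom(D)$ it says that $v\in\Dom(D^*)$ and $w=D^*v$. On $\ker(L)$ it says that
$w\in\ker(L)^\perp=\overline{\im(L^*)}$. These two conditions describe the graph of
$P(L^*,D^*)$.
\end{proof}

We turn to the Fredholm property.

\begin{teo}
\label{count}
In Theorem \ref{complex}, suppose that every $D_j$ has closed range and that
$(H_j,P_j)$ is Fredholm. Then every Hilbert complex $(H_j,T_j)$ with
$D_j\subseteq T_j\subseteq L_j$ is Fredholm, and every $T_j$ has closed range. Moreover
\begin{gather}
\label{dimension}
\dim\bigl(\Dom(L_j)/\Dom(D_j)\bigr)
=\bigl(b_j(P)-b_j(D)\bigr)+\bigl(b_{j+1}(P)-b_{j+1}(L)\bigr),\\
\label{alternating}
\sum_j(-1)^j\dim\bigl(\Dom(L_j)/\Dom(D_j)\bigr)=\chi(L)-\chi(D).
\end{gather}
\end{teo}

\begin{proof}
As in \cite{Bei}, we compare the spaces
\[
\im(D_{j-1})\subseteq\im(T_{j-1})\subseteq\ker(T_j)\subseteq\ker(L_j).
\]
By \eqref{kerim}, the first has finite codimension $b_j(P)$ in the last. Hence
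$b_j(T)$ is finite. Also $\im(T_{j-1})$ is closed, being the sum of a closed subspace
and a finite dimensional one.

Next, the sequence
\[
0\longrightarrow\frac{\ker(L_j)}{\ker(D_j)}\longrightarrow
\frac{\Dom(L_j)}{\Dom(D_j)}\stackrel{L_j}{\longrightarrow}
\frac{\im(L_j)}{\im(D_j)}\longrightarrow0
\]
is exact: on the left because $\ker(L_j)\cap\Dom(D_j)=\ker(D_j)$, in the middle by
\eqref{sum}, and on the right by definition. The chain above, with $T=D$ in degree $j$
and with $T=L$ in degree $j+1$, shows that the outer terms have dimensions
$b_j(P)-b_j(D)$ and $b_{j+1}(P)-b_{j+1}(L)$. This proves \eqref{dimension} for every
$j\in\mathbb{Z}$. In the alternating sum over $\mathbb{Z}$ the terms $b_j(P)$ cancel,
which leaves \eqref{alternating}.
\end{proof}

\section{Duality for the $L^2$-de Rham complex}

Let $(M,g)$ be an oriented Riemannian manifold of dimension $m$ without boundary. Forms
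are real valued. Let $d_i:\Omega_c^i(M)\to\Omega_c^{i+1}(M)$ be the exterior derivative
on compactly supported smooth forms, and let
$\delta_i:\Omega_c^{i+1}(M)\to\Omega_c^i(M)$ be its formal adjoint.

\begin{defi}
The minimal extensions $d_{min,i}$ and $\delta_{min,i}$ are the closures of $d_i$ and
$\delta_i$ in $L^2$. The maximal, or distributional, extensions are
$d_{max,i}:=\delta_{min,i}^*$ and $\delta_{max,i}:=d_{min,i}^*$.
\end{defi}

Each maximal operator extends the corresponding minimal one. The relations $d^2=0$ and
$\delta^2=0$ pass to the closures and then to the adjoints, so $d_{min}$ and $d_{max}$
define Hilbert complexes. In the notation of the previous section,
\[
d_{\fM,i}=P(d_{min,i},d_{max,i}),\qquad
\delta_{\fM,i}=P(\delta_{min,i},\delta_{max,i}).
\]

The Hodge star is an isometry of $L^2\Omega^i(M,g)$ onto $L^2\Omega^{m-i}(M,g)$ which
preserves compactly supported smooth forms. It satisfies $**=\pm1$,
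$\int_M\omega\wedge*\eta=\langle\omega,\eta\rangle$ and $\delta_i=\pm*d_{m-i-1}*$, with
signs depending only on $m$ and the degree. Taking closures in the last identity, and
then adjoints, we obtain
\begin{equation}
\label{star}
\delta_{min,i}=\pm*d_{min,m-i-1}*,\qquad \delta_{max,i}=\pm*d_{max,m-i-1}*,
\end{equation}
with equality of domains. We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Put $Z^i:=\ker(d_{max,i})$ and $B^i:=\overline{\im(d_{min,i-1})}$. These are closed
subspaces with $B^i\subseteq Z^i$, and by \eqref{star}
\begin{equation}
\label{key}
(B^i)^\perp=\ker(\delta_{max,i-1})=*Z^{m-i}.
\end{equation}
So each class in $Z^i/B^i$ has exactly one representative in
\[
\mathcal{H}^i:=Z^i\cap(B^i)^\perp=Z^i\cap *Z^{m-i}.
\]
Since $**=\pm1$, the star maps $\mathcal{H}^i$ isomorphically onto
$\mathcal{H}^{m-i}$. Hence $Z^i/B^i\cong Z^{m-i}/B^{m-i}$.

For $\beta\in B^i$ and $\eta\in Z^{m-i}$, \eqref{key} gives
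$\int_M\beta\wedge\eta=\pm\langle\beta,*\eta\rangle=0$. Thus \eqref{pairing} does not
depend on the representative of the first class. If that class is nonzero, with
representative $\omega\in\mathcal{H}^i$, then $*\omega\in Z^{m-i}$ and
$\int_M\omega\wedge*\omega=\|\omega\|^2>0$. By graded commutativity, both statements
hold for the second class too. This proves part 1.

Part 2 is Theorem \ref{complex} for $d_{min}\subseteq d_{max}$. If every $d_{min,i}$
has closed range, then \eqref{kerim} gives $\ker(d_{\fM,i})=Z^i$ and
$\im(d_{\fM,i-1})=\im(d_{min,i-1})=B^i$. Part 3 therefore follows from part 1.
\end{proof}

\begin{rem}
\label{same}
Suppose that every $d_{min,i}$ has closed range. The operator $T$ constructed in degree
$i$ in \cite{Bei} lies between $d_{min,i}$ and $d_{max,i}$, has kernel
$\ker(d_{max,i})$ and has range $\im(d_{min,i})$. The condition on the range gives
$T\subseteq d_{\fM,i}$. The condition on the kernel and \eqref{sum} give
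$d_{\fM,i}\subseteq T$. So the two constructions agree. The same holds for
$\delta_{\fM,i}$, because $\delta_{min,i}$ has closed range by \eqref{star}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{dual}]
By Proposition \ref{adjoint},
\[
d_{\fM,i}^*=P(d_{max,i}^*,d_{min,i}^*)=P(\delta_{min,i},\delta_{max,i})=\delta_{\fM,i}.
\]
By \eqref{star}, a form $\eta\in\Dom(\delta_{max,i})$ satisfies
$\delta_{max,i}\,\eta\in\overline{\im(\delta_{min,i})}$ if and only if
$d_{max,m-i-1}(*\eta)\in\overline{\im(d_{min,m-i-1})}$. So the second identity in
\eqref{star} restricts to $\delta_{\fM,i}=\pm*d_{\fM,m-i-1}*$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{fredholm} and \ref{euler}]
Theorem \ref{count}, applied to $d_{min}\subseteq d_{max}$, gives Theorem
\ref{fredholm} and the first equality of Theorem \ref{euler}. It also shows that
$d_{max}$ has closed range. The maximal cohomology in degree $i$ and the minimal
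cohomology in degree $m-i$ are therefore isomorphic, respectively, to
\[
\ker(d_{max,i})\cap\ker(\delta_{min,i-1})\qquad\text{and}\qquad
\ker(\delta_{max,m-i-1})\cap\ker(d_{min,m-i}).
\]
By \eqref{star}, the star maps the first space onto the second. Hence
$\chi_{min}=(-1)^m\chi_{max}$, which gives the second equality.
\end{proof}

\section{Two examples}

Let $M$ be an open interval with the Euclidean metric. Then $\Dom(d_{max,0})$ and
$\Dom(d_{min,0})$ are the Sobolev spaces $W^{1,2}(M)$ and $W^{1,2}_0(M)$.

For $M=(0,1)$, the range of $d_{min,0}$ is the closed space of $1$-forms with integral
zero. Condition \eqref{domain} reads $f(0)=f(1)$, the periodic boundary condition which
motivates \cite{PT}. So $d_{\fM}$ is the $L^2$-de Rham complex of the circle, and
$H^0_{2,\fM}\cong H^1_{2,\fM}\cong\mathbb{R}$. Here $\chi_{max}=1$ and $\chi_{min}=-1$,
and Theorem \ref{euler} recovers the fact that $W^{1,2}_0(M)$ has codimension $2$ in
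$W^{1,2}(M)$.

For $M=(0,\infty)$, no nonzero constant is square integrable. By \eqref{key},
$d_{min,0}$ has dense range, and by \eqref{star} so does $\delta_{min,0}$. Thus
$d_{\fM,0}=d_{max,0}$ and $\delta_{\fM,0}=\delta_{max,0}$. Since
$W^{1,2}_0(M)\neq W^{1,2}(M)$, we get
\[
d_{\fM,0}^*=\delta_{min,0}\neq\delta_{\fM,0}.
\]
The closed range hypothesis, which parts 1 and 2 of Theorem \ref{main} do not need,
therefore cannot be removed from Theorem \ref{dual}.

\end{document}
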